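\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\syl}[2]{\operatorname{Syl}_{#1}(#2)}
\newcommand{\groupgen}[1]{\langle #1 \rangle}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\gal}{\operatorname{Gal}}

\title{Characters fixed by a field automorphism and normal Sylow subgroups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grittini proved that a Sylow $p$-subgroup of a finite $p$-solvable group is normal whenever the irreducible characters fixed by a given Galois automorphism of order $p$ all have degree prime to $p$. That proof depends on the Classification of finite simple groups and on Deligne--Lusztig theory.

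We give a short proof which uses neither. It passes from character degrees to conjugacy class sizes by means of a single congruence.
\end{abstract}

\section{Introduction}

By the It\^o--Michler Theorem, a finite group whose irreducible characters all have degree prime to $p$ has a normal Sylow $p$-subgroup. Often a part of the characters is enough for this conclusion. For $p=2$, Dolfi, Navarro and Tiep showed that the real-valued ones suffice \cite[Theorem~A]{DNT}.

In \cite{Grittini:p-solvable}, Grittini replaced complex conjugation with an arbitrary Galois automorphism of order $p$ and obtained the following theorem, of which we give a new proof. We allow the automorphism to be trivial, since this is convenient for induction.

\begin{result}[Grittini]
\label{result:p-solvable}
Let $p$ be a prime, $G$ a finite $p$-solvable group and $\sigma$ an element of $\gal(\mathbb{Q}_{\abs{G}}/\mathbb{Q})$ with $\sigma^p=1$. If every $\chi \in \irr(G)$ fixed by $\sigma$ has degree prime to $p$, then a Sylow $p$-subgroup of $G$ is normal.
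\end{result}

The statement fails without $p$-solvability, for instance for $\operatorname{PSL}(2,8)$ and $p=3$. For arbitrary groups, the same paper contains a substitute, which our argument also recovers.

\begin{result}[Grittini]
\label{result:general}
Let $p$ be a prime, $G$ a finite group, $P \in \syl{p}{G}$ and $\sigma$ an element of $\gal(\mathbb{Q}_{\abs{G}}/\mathbb{Q})$ with $\sigma^p=1$. If every $\chi \in \irr(G)$ fixed by $\sigma$ has degree prime to $p$, then $\no{G}{P} \cap M \nleq L$ for each chief factor $M/L$ of $G$.
\end{result}

The difficulty in Theorem~\ref{result:p-solvable} comes from the non-abelian composition factors of order prime to $p$. In \cite{Grittini:p-solvable}, the Classification reduces the problem to field automorphisms of groups of Lie type, and the required characters are then constructed by Deligne--Lusztig theory; some details of the construction were amended in \cite[Section~3]{Grittini:finite}. A more general theorem was later proved by Moret\'o, Rizo and Souza \cite[Theorem~B]{MRS}, building on \cite{MMRS}, and it also depends on the Classification. We know of no earlier proof of Theorem~\ref{result:p-solvable} which avoids it.

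Here we do not look at composition factors at all. We ask instead what the hypothesis says about the conjugacy classes inside a normal $p'$-subgroup. The answer holds in every finite group, and it gives both theorems in a few lines.

\begin{result}
\label{result:classes}
Let $p$ be a prime, $N$ a normal $p'$-subgroup of a finite group $G$ and $\sigma$ an element of $\gal(\mathbb{Q}_{\abs{G}}/\mathbb{Q})$ with $\sigma^p=1$. If every $\chi \in \irr(G)$ fixed by $\sigma$ has degree prime to $p$, then $p \nmid \abs{G:\ce{G}{x}}$ for all $x \in N$.
\end{result}

From character theory, the proof needs nothing deeper than the integrality of central characters. In particular, it uses no Clifford theory, no extension theorem and no character correspondence. The Feit--Thompson Theorem is not needed either.

Several ingredients have precedents. The use of the permutation character $(1_P)^G$ to detect the normality of $P$ is due to Malle and Navarro \cite{MN}; it was refined in \cite{GLLV} and combined with conditions on fields of values in \cite{DTZ}. Discarding the non-trivial orbits of $\sigma$ modulo $p$ is a familiar device, used for example in \cite[Proposition~2.3]{Grittini:p-solvable}. The idea of matching $\sigma$ with the action of a $p$-element, which is behind our Lemma~\ref{lemma:power}, appears for modules in \cite[Lemma~2.1]{Grittini:p-solvable}. For complex conjugation, relations between class sizes and character degrees are studied in \cite{DNT} and \cite{GNT}. Finally, the covering argument which leads from Theorem~\ref{result:classes} to Theorem~\ref{result:p-solvable} is standard in the study of class sizes. What we add is the congruence in Proposition~\ref{proposition:fixed_class} and the reduction to it in Section~\ref{section:classes}.

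\section{Preliminary results}

Given $G$ and $\sigma \in \gal(\mathbb{Q}_{\abs{G}}/\mathbb{Q})$ with $\sigma^p=1$, we fix a positive integer $k$ such that $\sigma$ raises every $\abs{G}$-th root of unity to its $k$-th power. Then
$$ k^p \equiv 1 \pmod{\abs{G}} \qquad \text{and} \qquad \chi^{\sigma}(x)=\chi(x^k) $$
for all $\chi \in \irr(G)$ and $x \in G$. Besides Sylow's theorems, we use three textbook facts.

\begin{itemize}
\item[(F1)] An automorphism of a finite $q$-group $Q$ which has order prime to $q$ and acts trivially on $Q/\Phi(Q)$ is the identity (Burnside; see \cite[Theorem~5.1.4]{Gorenstein}).
\item[(F2)] Let $K$ be the conjugacy class of $x \in G$. In a representation affording $\chi \in \irr(G)$, the sum of the elements of $K$ acts as the scalar $\omega_{\chi} = \abs{K}\chi(x)/\chi(1)$, which is an algebraic integer (see \cite[Theorem~3.7]{Isaacs}).
\item[(F3)] A finite group is not the union of the conjugates of a proper subgroup (Jordan).
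\end{itemize}

Our first lemma finds an element on which an automorphism agrees with a power map.

\begin{lemma}
\label{lemma:power}
Let $p \neq q$ be primes and let $\alpha$ be an automorphism of order $p$ of a finite $q$-group $Q$. If the integer $k$ has multiplicative order $p$ modulo $\abs{Q}$, then $y^{\beta} = y^k \neq y$ for some $y \in Q$ and some $\beta \in \groupgen{\alpha}$.
\end{lemma}

\begin{proof}
The units modulo $\abs{Q}$ which are congruent to $1$ modulo $q$ form a $q$-group, so $k$ has order $p$ also modulo $q$. Hence $X^p-1$ has the $p$ distinct roots $1,k,\dots,k^{p-1}$ in $\mathbb{F}_q$, and $\alpha$ is diagonalizable on the $\mathbb{F}_q$-space $Q/\Phi(Q)$. By (F1), one of its eigenvalues is $k^i$ with $p \nmid i$. Thus some power $\beta$ of $\alpha$ has the eigenvalue $k$. Let $D$ be a corresponding eigenvector, regarded as a non-trivial coset of $\Phi(Q)$ in $Q$.

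The map $y \mapsto y^k$ is a permutation of the set $Q$ which commutes with $\beta$ and has trivial $p$-th power. Therefore the permutation $y \mapsto (y^k)^{\beta^{-1}}$ has order dividing $p$. It maps $D$ to itself and, as $p \nmid \abs{D}$, it fixes some $y \in D$. This means that $y^{\beta}=y^k$. Moreover $y^k \neq y$, because $y \neq 1$ and $q \nmid k-1$.
\end{proof}

Next we prove Theorem~\ref{result:classes} for the classes fixed by $\sigma$. This is the only computation with characters that we need.

\begin{proposition}
\label{proposition:fixed_class}
Assume the hypotheses of Theorem~\ref{result:classes}. If $x \in N$ is conjugate to $x^k$ in $G$, then $p \nmid \abs{G:\ce{G}{x}}$.
\end{proposition}

\begin{proof}
Let $K$ be the class of $x$ in $G$, let $P \in \syl{p}{G}$ and write
$$ \pi = (1_P)^G = \sum_{\chi \in \irr(G)} m_{\chi} \chi . $$
No non-trivial element of $N$ lies in a conjugate of $P$, so $\pi$ vanishes on $N \setminus \{1\}$. Since $1 \in Kx^{-1} \subseteq N$, summing $\pi$ over $Kx^{-1}$ and using (F2) gives
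\begin{equation}
\label{equation:main}
\abs{G:P} = \sum_{y \in K} \pi(yx^{-1}) = \sum_{\chi \in \irr(G)} t_{\chi},
\end{equation}
where
$$ t_{\chi} = m_{\chi}\, \omega_{\chi}\, \chi(x^{-1}) = \frac{\abs{K}}{\chi(1)}\, m_{\chi}\, \chi(x) \overline{\chi(x)} $$
belongs to the ring $R$ of algebraic integers.

We have $m_{\chi^{\sigma}}=m_{\chi}$, because $\pi$ is rational-valued, and $\chi^{\sigma}(x)=\chi(x^k)=\chi(x)$. Hence $t_{\chi^{\sigma}}=t_{\chi}$. A non-trivial orbit of $\groupgen{\sigma}$ on $\irr(G)$ has length $p$, so its contribution to \eqref{equation:main} lies in $pR$.

Suppose now that $p$ divides $\abs{K}$. If $\chi^{\sigma}=\chi$, then $\chi(1)$ is prime to $p$ and $\chi(1)t_{\chi} \in pR$, whence $t_{\chi} \in pR$. So \eqref{equation:main} yields $\abs{G:P} \in pR \cap \mathbb{Z} = p\mathbb{Z}$, which is absurd.
\end{proof}

\section{Conjugacy classes}
\label{section:classes}

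It remains to show that a counterexample to Theorem~\ref{result:classes} would produce another one whose class is fixed by $\sigma$.

\begin{proof}[Proof of Theorem~\ref{result:classes}]
Suppose that $p$ divides $\abs{G:\ce{G}{x}}$ for some $x \in N$, and choose such an $x$ of least order. By Proposition~\ref{proposition:fixed_class}, $x^k \neq x$. Hence there is a prime $q \neq p$ such that the $q$-part $u$ of $x$ satisfies $u^k \neq u$. Write $x=uv$, where $v$ is the $q'$-part of $x$. As $v$ has smaller order than $x$, it is centralized by some $P \in \syl{p}{G}$.

The group $P$ acts on $\ce{N}{v}$. The number of Sylow $q$-subgroups of $\ce{N}{v}$ divides $\abs{N}$, so it is prime to $p$, and $P$ normalizes one of them, say $Q$. After conjugating both $P$ and $Q$ by an element of $\ce{N}{v}$, we may assume that $u \in Q$. Now $P$ centralizes $v$ but not $x$, so it acts non-trivially on $Q$, and some element of $P$ induces on $Q$ an automorphism of order $p$. Also, $k$ has order $p$ modulo $\abs{Q}$, since $u^k \neq u$.

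By Lemma~\ref{lemma:power}, there are $y \in Q$ and $g \in P$ with $y^g=y^k \neq y$. The $p$-element $g$ has non-trivial image in $\no{G}{\groupgen{y}}/\ce{G}{y}$, and therefore $p$ divides $\abs{G:\ce{G}{y}}$. Since $y \in N$ is conjugate to $y^k$, this contradicts Proposition~\ref{proposition:fixed_class}.
\end{proof}

\section{Proof of Theorem~\ref{result:p-solvable} and Theorem~\ref{result:general}}

The hypothesis on character degrees passes to every quotient $G/L$, with $\sigma$ replaced by its restriction to $\mathbb{Q}_{\abs{G/L}}$, because $\irr(G/L) \subseteq \irr(G)$.

\begin{proof}[Proof of Theorem~\ref{result:p-solvable}]
We may assume $G>1$. Let $P \in \syl{p}{G}$ and let $N$ be minimal normal in $G$. Induction on the order, applied to $G/N$, gives $PN \lhd G$. If $N$ is a $p$-group, then $P=PN$ and we are done.

Otherwise $N$ is a $p'$-group, by $p$-solvability. Every Sylow $p$-subgroup of $G$ lies in $PN$, so it has the form $P^n$ with $n \in N$. By Theorem~\ref{result:classes}, each element of $N$ centralizes one of them, that is,
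$$ N = \bigcup_{n \in N} \ce{N}{P}^n . $$
Now (F3) gives $\ce{N}{P}=N$. Hence $P^n=P$ for all $n \in N$, and $P$ is the only Sylow $p$-subgroup of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:general}]
Since $\no{G/L}{PL/L}=\no{G}{P}L/L$, we may assume that $L=1$. If $p$ divides $\abs{M}$, then already $P \cap M > 1$. If not, Theorem~\ref{result:classes} shows that each element of $M$ has a conjugate which centralizes $P$, so $\ce{M}{P}>1$.
\end{proof}

\begin{remark}
The same proofs work under a weaker hypothesis. Let $\Omega$ be the group of all $\sigma \in \gal(\mathbb{Q}_{\abs{G}}/\mathbb{Q})$ with $\sigma^p=1$. In all three theorems, it is enough to assume that $p \nmid \chi(1)$ for those $\chi \in \irr(G)$ which are fixed by the whole of $\Omega$ and occur in $(1_P)^G$ with multiplicity prime to $p$.

Indeed, this hypothesis also passes to quotients. Let $\Omega$ act on the set $G$ by power maps. Proposition~\ref{proposition:fixed_class} then holds for the $\Omega$-invariant classes contained in $N$: the non-trivial $\Omega$-orbits on $\irr(G)$ have length divisible by $p$, and $t_{\chi} \in pR$ whenever $p \mid m_{\chi}$. So, in the proof of Theorem~\ref{result:classes}, some $\sigma \in \Omega$ moves $x$, and we construct $y$ and $g$ from this $\sigma$. The prime $q$ is odd, as $p \mid q-1$, so $\operatorname{Aut}(\groupgen{y})$ is cyclic. Thus every element of $\Omega$ acts on $\groupgen{y}$ as a power of $g$, the class of $y$ is $\Omega$-invariant, and we reach the same contradiction.

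In particular, the $p$-solvable case of \cite[Theorem~B]{MRS} does not depend on the Classification either.
\end{remark}

\end{document}
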